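# A short proof of the central limit theorem for patterns in random planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Hainzl and Wormald proved that the number of occurrences of a pattern with simple boundary in a random planar map is asymptotically normal. We give an elementary proof in which overlapping occurrences are never enumerated. Its only enumerative input is Tutte's formula for bipartite maps. We also show that the limiting variance is always positive.

## 1. Introduction

Maps are planar and may have loops and multiple edges. Let $M_n$ be uniform among the $m_n$ rooted maps with $n$ edges.

A *pattern* is a map with a distinguished outer face bounded by a cycle, possibly of length 1 or 2. In a rooted map, every cycle bounds exactly one closed disc that does not contain the root face. The part of the map in this disc is a pattern. If it is isomorphic to $P$, we call the disc an *occurrence* of $P$. This is the convention of [3]; rooting $P$ only multiplies the count by a constant.

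**Theorem.** *Let $X_n$ be the number of occurrences of a pattern $P$ in $M_n$. There are constants $\mu>0$ and $\sigma>0$ such that*
$$\mathbb E X_n=\mu n+o(\sqrt n),\qquad \operatorname{Var}X_n\sim\sigma^2n,\qquad \frac{X_n-\mathbb EX_n}{\sqrt{\operatorname{Var}X_n}}\xrightarrow{d}\mathcal N(0,1).$$

### Previous work

Drmota and Stufler [6] showed that the mean is linear. Asymptotic normality was proved for non-overlapping patterns in certain families of maps by Gao and Wormald [7], for faces of given degree by Drmota and Panagiotou [5], and for simple polygons by Drmota, Noy and Yu [4].

The theorem above is the main result of Drmota, Hainzl and Wormald [3]. The simplest proof we know of is Hainzl's [8], which also treats arbitrary boundaries and other classes of maps. We do not consider those extensions. Both proofs use all of the following:

1. the Gao–Wormald theorem, with asymptotics for factorial moments of order $\sqrt n$;
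2. an enumeration with a term for each way two occurrences can intersect, accounting for its symmetries and enclosed faces;
3. a functional equation with a catalytic variable, involving maps with partially simple boundary;
4. the singularity theorem of [4], whose hypotheses are checked by an infinite-dimensional fixed point argument from [5].

### What is new

Our proof uses none of these four ingredients. We enumerate only families of *disjoint* occurrences. In each individual map, their generating polynomial is approximately $e^{tX}$ times a factor that depends on the number of overlapping pairs. For $t=i\theta/\sqrt n$ this factor is bounded, so a law of large numbers for overlapping pairs suffices. That law follows from the same enumeration, applied to larger patterns. The enumeration itself reduces to Lagrange inversion.

We also prove $\sigma>0$, which the statements in [3] and [8] do not assert. Section 4 gives joint normality for several patterns, an extension proposed in [3].

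Apart from textbook analysis, we quote one result. It is the generating function form of Tutte's formula of slicings [12]; see [1], and [2, Theorem 1 with $r=1$] for this statement.

**Tutte's formula.** *Give rooted bipartite maps weight $u$ per vertex and $z_k$ per non-root face of degree $2k$. Let $W_d$ be the generating function of those whose root face has degree $2d$, with $W_0=u$. Then*
$$\frac{\partial W_d}{\partial u}=\binom{2d}{d}R^d,\qquad\text{where}\quad R=u+\sum_{k\ge1}\binom{2k-1}{k}z_kR^k. \tag{1}$$

Several ideas are borrowed. Erasing the interiors of selected occurrences, and the insight that only pairwise overlaps matter, come from [3]. Lemma 1 is the start of the Mayer expansion, proved by the Shearer–Dobrushin induction (see [10]). The way we use it resembles McLeish's proof of the martingale central limit theorem [9]. Steps 1 and 2 of Section 3 adapt constructions of Tutte [13]. General laws of large numbers for local statistics of maps are due to Stufler [11]; we prove the one we need directly.

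## 2. From disjoint occurrences to the theorem

Let $P$ have $p$ edges and boundary length $\ell$. Constants may depend on $P$. Two occurrences *overlap* if they share an edge. Define
$$I_n(t)=\sum_S t^{|S|},$$
where $S$ runs over the sets of pairwise edge-disjoint occurrences in $M_n$. Let $D_n$ be the number of ordered pairs $(o,o')$ of overlapping occurrences, including those with $o=o'$.

The inner faces of $P$ are connected through inner edges, so an embedding of $P$ is determined by the image of any one oriented edge. Hence each edge of $M_n$ lies in at most $2p$ occurrences. It follows that each occurrence overlaps at most $2p^2$ occurrences, and that $X_n,D_n=O(n)$ deterministically.

We prove the following in Section 3.

**Proposition.** *For every pattern there are constants $\mu,a$ such that, for all $\theta\in\mathbb C$,*
$$e^{-\mu\theta\sqrt n}\;\mathbb E\,I_n(\theta/\sqrt n)\longrightarrow e^{a\theta^2/2}. \tag{2}$$
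*The left side is uniformly bounded for $|\theta|\le1$.*

Put $Y_n=(X_n-\mu n)/\sqrt n$. By Cauchy's formula and bounded convergence, the Taylor coefficients in (2) converge. Since $I_n(t)=1+X_nt+\frac12(X_n^2-D_n)t^2+\cdots$, the coefficients of $\theta$ and $\theta^2$ give
$$\mathbb EY_n\to0,\qquad \mathbb EY_n^2-\mathbb ED_n/n\to a. \tag{3}$$
In particular $\mu$ and $a$ are real, and $X_n/n\to\mu$ in $L^2$ **for every pattern**.

**Lemma 1.** *For complex $t$ with $|t|\le 1/(8p^2)$, uniformly over all maps with $n$ edges,*
$$I_n(t)=\exp\!\big(tX_n-\tfrac12t^2D_n+O(n|t|^3)\big).$$

*Proof.* For a graph $G$ of maximum degree at most $\Delta=2p^2$, let $I_G=\sum_S t^{|S|}$, summed over its independent sets. If a vertex $o$ has neighbours $o_1,\dots,o_d$, then
$$I_G=I_{G-o}+t\,I_{G-o-o_1-\dots-o_d}.$$
Deleting the neighbours one at a time, we see that the ratio $\rho=I_G/I_{G-o}$ satisfies
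$$\rho=1+\frac{t}{\rho_1\cdots\rho_d}, \tag{4}$$
where the $\rho_j$ are ratios of the same kind for smaller graphs. Since $(1-2|t|)^\Delta\ge\frac12$, induction shows that all these ratios are defined and satisfy $|\rho-1|\le2|t|$.

Substituting this bound into (4) gives $\rho=1+t+O(|t|^2)$. Substituting once more gives
$$\rho=1+t-dt^2+O(|t|^3)=\exp\!\big(t-(d+\tfrac12)t^2+O(|t|^3)\big).$$

Now let $G$ be the graph on the occurrences in which distinct overlapping occurrences are adjacent. Delete its vertices one at a time and multiply the ratios. The degrees $d$ at the times of deletion add up to the number of edges of $G$, which is $(D_n-X_n)/2$. ∎

We use below that $m_n\asymp12^nn^{-5/2}$. This is classical [13], and also follows from (10).

**Lemma 2.** *$D_n/n$ converges in $L^1$ to a constant $\delta$.*

*Proof.* The edges of two overlapping occurrences form a connected plane graph. Let $f$ be its face containing the root face. No vertex appears twice on the boundary of $f$. Otherwise a closed curve in $f$ through that vertex would separate the union of the two discs, whereas this union stays connected when a point is removed.

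So $f$ is bounded by a cycle of length at most $2\ell$. Call the disc on the other side of this cycle the *hull* of the pair. Grouping pairs by their hulls gives
$$D_n=\sum_Hc_HX_n^H.$$
Here $H$ runs over patterns with boundary length at most $2\ell$, $X_n^H$ counts the occurrences of $H$, and $c_H$ is the number of ordered overlapping pairs in $H$ whose hull is all of $H$. The $c_H$ are uniformly bounded, because one member of such a pair must contain a prescribed boundary edge of $H$.

By (3), each $X_n^H/n$ converges in $L^1$ to a constant $\mu_H$. It remains to bound the contribution of large $H$.

Cut a map along the boundary of an occurrence that has $j$ edges, $k\le2\ell$ of them on the boundary. This yields a map with $j$ edges and a rooted map with $n-j+k$ edges and a distinguished face. Thus there are at most $m_j\cdot2(n-j+k)\,m_{n-j+k}$ such pairs (map, occurrence). Writing $|H|$ for the number of edges of $H$, we get
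$$\sum_{|H|>L}\mathbb EX_n^H\le C\sum_{L<j\le n}\frac{n^{5/2}}{j^{5/2}(n-j+1)^{3/2}}\le C'\big(nL^{-3/2}+1\big),$$
by splitting the sum at $j=n/2$. Divide by $n$, let $n\to\infty$, and then let $L\to\infty$. The lemma follows with $\delta=\sum_Hc_H\mu_H$. ∎

### Proof of the theorem

Put $\sigma^2=a+\delta$. By (3) and Lemma 2, $\mathbb EX_n=\mu n+o(\sqrt n)$ and $\operatorname{Var}X_n/n\to\sigma^2$. For real $\theta$, Lemma 1 gives
$$e^{-i\mu\theta\sqrt n}\,I_n(i\theta/\sqrt n)=e^{i\theta Y_n}\exp\!\Big(\frac{\theta^2D_n}{2n}+O(n^{-1/2})\Big).$$
The last factor is bounded and tends to $e^{\delta\theta^2/2}$ in probability. The expectation of the left side tends to $e^{-a\theta^2/2}$ by (2). Therefore
$$\mathbb Ee^{i\theta Y_n}\to e^{-\sigma^2\theta^2/2},$$
and $Y_n\to\mathcal N(0,\sigma^2)$ in distribution.

It remains to show that $\mu,\sigma>0$. Consider two patterns, each with $2p+1$ edges:

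- $G_0$ is a loop enclosing a path of $2p$ edges that starts at the vertex of the loop.
- $G_1$ is a loop enclosing such a path of $p$ edges, with a copy of $P$ attached by a boundary vertex to its far end.

Call their occurrences *gadgets*, and let $Z_n$ be the number of gadgets. Inserting $G_0$ into any corner of a smaller map shows that, for some $c>0$ and all large $n$,
$$\mathbb EZ_n\ge2(n-2p-1)\,m_{n-2p-1}/m_n\ge cn.$$

Loops cannot cross, and gadgets cannot be nested because they have equal size. So gadgets have disjoint interiors, and switching one between $G_0$ and $G_1$ neither creates nor destroys another.

The face just inside a gadget's loop has degree greater than $2p$, so it belongs to no occurrence of $P$. Hence switching $G_0$ to $G_1$ increases $X_n$ by exactly 1. On each class of maps related by switches, $X_n$ is therefore a constant plus a $\mathrm{Bin}(Z_n,\frac12)$ variable. Thus $\mathbb EX_n\ge cn/2$ and $\operatorname{Var}X_n\ge cn/4$. ∎

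## 3. Proof of the Proposition

A *marked map* is a rooted bipartite map in which some non-root faces of degree at most $2\ell$ are marked, and all other non-root faces have degree 4. We colour its vertices properly in black and white, with the root vertex black. It is *clean* if, in each marked face, the black corners lie at distinct vertices.

Let $A(u,s)$ count clean marked maps with root face of degree 2, with weight $u$ per vertex and $s_j$ per marked face of degree $2j$. Let $W_d(u,q)$ count all marked maps with root face of degree $2d$, with weights $q_j$ in place of $s_j$. These are well-defined formal power series, because Euler's formula bounds the number of quadrangles by the number of vertices.

### Step 1. Disjoint occurrences correspond to clean faces

Let $r$ be the number of ways to fill a given $\ell$-gon with a copy of $P$. Let $v\ge1$ be the number of inner faces plus the number of non-boundary vertices of $P$. We claim that
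$$F(u,t):=\sum_{n\ge0}m_n\,\mathbb EI_n(t)\,u^{n+2}=A\big(u,(0,\dots,0,rtu^v)\big). \tag{5}$$

Take a rooted map with $n\ge1$ edges and a set $S$ of edge-disjoint occurrences. Erase their interiors. This leaves a rooted map with $|S|$ edge-disjoint non-root faces bounded by $\ell$-cycles, which we call *holes*. Each map with such holes arises in $r^{|S|}$ ways.

Colour its vertices black. Put a white vertex in each face that is not a hole, join it to all corners of that face, and erase the old edges. Each old edge not on a hole becomes a quadrangle. Each hole merges with the $\ell$ triangles across its sides into a face of degree $2\ell$ with distinct black vertices, which we mark. Finally, double the edge drawn in the root corner, to create a root face of degree 2.

To reverse this construction, collapse the root face to an edge. Draw the black diagonal of each unmarked quadrangle and the cycle through the black corners of each marked face. Then delete the white vertices.

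The original map has $n+2$ vertices and faces in total, so the marked map has $n+2-v|S|$ vertices. The case $n=0$ corresponds to the marked map consisting of a single edge. This proves (5).

### Step 2. Removing the cleanness condition

We claim that
$$W_1(u,q)=A(u,s),\qquad\text{where}\quad s_j=\sum_{k=j}^{\ell}q_k\,[y^{k-j}]\Big(\sum_{d\ge0}\frac{W_d(u,q)}{u}\,y^d\Big)^{j}. \tag{6}$$

Start with a clean marked map $C$. Into each black corner of each marked face, *graft* a marked map, possibly a single vertex. This means that we identify its root vertex with the vertex of the corner and merge its root face with the marked face. We require the merged faces to have degree at most $2\ell$. The possible grafts into a face of degree $2j$, together with the merged face, have total weight $s_j$. So it suffices to show that every marked map arises in this way exactly once.

A *noose* is a simple closed curve that passes through one black vertex, otherwise lies in a marked face, and has edges on both sides. A marked map is clean exactly when it has no noose. Call the side of a noose away from the root edge *pendant*.

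*Existence.* If the map has a noose, remove its pendant side and decompose the rest by induction. Putting the removed part back only enlarges one of the grafts.

*Uniqueness.* Every nontrivial graft is the pendant side of a noose. No noose separates two edges of $C$, since it would then be a noose of $C$. So the edges of $C$ are exactly those that lie in no pendant side. This determines $C$ and the grafts, and proves (6).

Given the $W_d$, the relation between $q$ and $s$ in (6) is linear and triangular, with ones on the diagonal. Recall that $W_0=u$. Solving for $q$, we find that $s=(0,\dots,0,rtu^v)$ is equivalent to
$$q=t\,\Psi(W_0,\dots,W_\ell), \tag{7}$$
where each component of $\Psi(w)$ is $w_0^v$ times a polynomial in the ratios $w_d/w_0$.

### Step 3. Lagrange inversion

Define the polynomials
$$\varphi(x,q)=x-3x^2-\sum_{k=1}^\ell\binom{2k-1}{k}q_kx^k,\qquad \Phi_d(x,q)=\binom{2d}{d}\int_0^x\xi^d\,\varphi_x(\xi,q)\,d\xi.$$
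Write $\Phi=(\Phi_0,\dots,\Phi_\ell)$, and note that $\Phi_0=\varphi$.

Apply (1) with $z_2=1+q_2$ and $z_k=q_k$ otherwise, where $q_k=0$ for $k>\ell$. The equation for $R$ becomes $\varphi(R,q)=u$. Substituting $u=\varphi(x,q)$ and integrating in $x$ gives
$$W_d(\varphi(x,q),q)=\Phi_d(x,q). \tag{8}$$

From now on, *analytic* means analytic in a neighbourhood of the set where $|x|\le\frac14$ and the other variables vanish. The ratios $\Phi_d/\Phi_0$ are analytic, because $x$ divides every $\Phi_d$ and $\Phi_0(x,0)/x=1-3x$. As $v\ge1$, both $\Psi(\Phi)$ and the Jacobian matrix $(D\Psi)(\Phi)$ are analytic.

By the implicit function theorem at $t=0$, the equation $q=t\Psi(\Phi(x,q))$ has a unique analytic solution $q(x,t)$ with $q(x,0)=0$. Put $U=\Phi(x,q(x,t))$. By (8), the substitution $u=U_0$, $q=q(x,t)$ turns $W_d$ into $U_d$, so (7) holds. Then (5) and (6) give
$$F(U_0,t)=U_1 \tag{9}$$
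as power series in $x$ and $t$.

Let a prime denote $\partial/\partial x$ at fixed $t$, and let $b=\big(\binom{2d}{d}x^d\big)_{0\le d\le\ell}=(1,2x,\dots)$. The chain rule gives $U'=\varphi_x\,b+\Phi_q\,q'$ and $q'=t\,D\Psi\,U'$. Hence
$$U'=\varphi_x\cdot(\mathrm{Id}-t\,\Phi_q\,D\Psi)^{-1}b.$$
The scalar factor $\varphi_x$ cancels in the ratio $K=U_1'/U_0'$. So $K$ is analytic, and $K(x,0)=2x$.

Differentiating (9) gives $F_u(U_0,t)=K$. Lagrange inversion, applied to the coefficient of $u^{n+1}$ in $F_u$, now yields
$$(n+1)(n+2)\,m_n\,\mathbb EI_n(t)=[x^n]\;K'(x,t)\Big(\frac{x}{U_0(x,t)}\Big)^{n+1}. \tag{10}$$
Both sides are holomorphic in a disc $|t|<\varepsilon$ that does not depend on $n$, so this identity of power series holds throughout that disc. At $t=0$ it reads $(n+1)(n+2)m_n=2\cdot3^n\binom{2n}{n}$.

### Step 4. Asymptotics

Write $x/U_0=e^{h(x,t)}/(1-3x)$, where $h$ is analytic and $h(x,0)=0$. Put $g=xK'/U_0$, which is analytic with $g(\frac16,0)=4$. Evaluate (10) by Cauchy's formula on the circle $x=e^{iy}/6$, and divide by its value at $t=0$:
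$$\mathbb EI_n(t)=\frac{\int_{-\pi}^{\pi}g(x,t)\,e^{nh(x,t)}\chi(y)^n\,dy}{\int_{-\pi}^{\pi}g(x,0)\,\chi(y)^n\,dy},\qquad \chi(y)=\frac{1}{e^{iy}(2-e^{iy})}.$$

We have $\chi(y)=1-y^2+O(|y|^3)$. Also $|\chi(y)|=(5-4\cos y)^{-1/2}\le e^{-cy^2}$ on $[-\pi,\pi]$, for some $c>0$. Since $h$ vanishes at $t=0$, there are constants $\mu,\alpha,\beta$ with
$$h(e^{iy}/6,t)=\mu t+\alpha t^2+\beta ty+O\big(|t|(|t|+|y|)^2\big).$$

Set $t=\theta/\sqrt n$ and $y=\eta/\sqrt n$. After multiplication by $e^{-\mu\theta\sqrt n}$, the upper integrand is bounded in modulus by
$$C\exp\big(-c\eta^2+C|\theta|(|\theta|+|\eta|)\big)$$
as soon as $|\theta|/\sqrt n$ is small. Dominated convergence in both integrals gives
$$e^{-\mu\theta\sqrt n}\,\mathbb EI_n(\theta/\sqrt n)\longrightarrow\frac{\int_{\mathbb R}e^{\alpha\theta^2+\beta\theta\eta-\eta^2}\,d\eta}{\int_{\mathbb R}e^{-\eta^2}\,d\eta}=e^{(\alpha+\beta^2/4)\theta^2}.$$
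The same bound gives uniform boundedness for $|\theta|\le1$. This proves the Proposition, with $a=2\alpha+\beta^2/2$. ∎

## 4. Two remarks

**A check of the constants.** Let $P$ consist of two triangles glued along two edges. Then $\ell=2$, $r=1$, $v=3$ and $\Psi(w)=w_0^3\,(-w_1/w_0,\,1)$. Section 3 gives
$$\mu=\frac{7}{15552},\qquad a=-\frac{341}{15552^2}.$$
The only hull other than $P$ is two copies of $P$ side by side. It has $c_H=2$ and $\mu_H=63/15552^2$, so $\delta=\mu+126/15552^2$. Hence
$$\sigma^2=a+\delta=\frac{108649}{241864704}.$$
Both $\mu$ and $\sigma^2$ agree with the values found by a different method in [3, Example 1].

**Several patterns.** The counts of distinct patterns $P_1,\dots,P_N$ are jointly asymptotically normal on the scale $\sqrt n$, possibly with singular covariance matrix. To see this, fix reals $\lambda_1,\dots,\lambda_N$ and give each occurrence $o$ of $P_j$ the weight $\lambda(o)=\lambda_j$. Redefine
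$$X_n=\sum_o\lambda(o),\qquad D_n=\sum_{o,o'\text{ overlapping}}\lambda(o)\lambda(o'),\qquad I_n(t)=\sum_S\prod_{o\in S}t\lambda(o),$$
and let $\ell$ be the largest boundary length. The argument changes in three places.

- In (4), the numerator becomes $t\lambda(o)$. Lemma 1 then holds for all sufficiently small $t$.
- In Lemma 2, the $c_H$ become bounded real numbers.
- In (5), the face weights become $s_k=t\sum_{j:\,\ell_j=k}\lambda_jr_ju^{v_j}$. Thus $\Psi$ is a finite sum of terms of the same form as before, and Steps 3 and 4 are unchanged.

So every linear combination of the centred counts, divided by $\sqrt n$, has a normal limit. The Cramér–Wold theorem gives the claim.
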